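\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Finite Tests for Strategic Separability in Network Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many comparisons are needed to tell whether a player's incentives come from a utility that is additive across her opponents. Root and Sadler (2026) state that, under richness conditions, an axiom on four comparisons is enough. We show that this is false, and we prove a replacement that needs neither their joint solvability nor their connected intervals assumption. With path-connected action sets, continuous preferences, and three completely essential opponents, twelve comparisons suffice unless preferences are governed by thresholds in a single additive aggregate. In that case, one identity among the thresholds of any four actions is necessary and sufficient. If the thresholds are smooth with positive derivatives, ten comparisons suffice and nine do not.
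\end{abstract}

\section{Introduction}

In the linear-quadratic game of Ballester et al.\ (2006), and in many of its descendants, a player's payoff has one term for each opponent:
\begin{equation}\label{eq:add}
u(a,s)=\sum_{i=1}^n g_i(a,s_i).
\end{equation}
Here $a$ is her own action and $s_i$ is the action of opponent $i$. Pure equilibria depend only on how she ranks her own actions at each profile $s$. Following Root and Sadler (2026), call these rankings \emph{strategically separable} if some utility \eqref{eq:add} generates them. How could we tell that they are?

A utility \eqref{eq:add} rules out \emph{balanced sequences}. These are lists of comparisons, not all indifferences, in which every term $g_i(a,s_i)$ occurs equally often on the better side and on the worse side. Root and Sadler show that in finite games the absence of such lists characterizes strategic separability, but that no bound on their length works for all games. Their main result on strategic separability (Theorem 4) asserts that with rich action sets one need only exclude a particular pattern of length four. They call this axiom \emph{strategic independence}.

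That assertion is false. Take three opponents, real actions, and
\begin{equation}\label{eq:psi}
u(a,s)=a\,\psi(s_1+s_2+s_3)-\frac{a^2}{2},
\end{equation}
where $\psi$ is an increasing bijection of $\R$. These preferences satisfy strategic independence and every hypothesis of that theorem. We show that they are strategically separable only when $\psi$ is affine.

The idea that short sequences should be enough can nevertheless be rescued, and on a much larger domain. Theorem \ref{th:main} shows that excluding balanced sequences of length at most \emph{twelve} characterizes strategic separability. It dispenses with joint solvability and connected intervals, the two structural assumptions of Root and Sadler. These are restrictive: the additive utility $\sum_i(as_i+a^2\sin s_i)$ violates both. In return we ask that action sets be path-connected rather than connected, and we show that this cannot be avoided.

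Theorem \ref{th:main} leaves out one class, the \emph{threshold families}, in which every comparison depends on whether one common additive aggregate exceeds a threshold. Theorem \ref{th:quad} characterizes strategic separability in this class by an identity among the thresholds of four actions. When thresholds are smooth with positive derivatives, Theorem \ref{th:ten} identifies the exact length of the sequences that must be checked, which is \emph{ten}.

The proof of Theorem \ref{th:main} first measures the gain from one action over another by an additive function, known only up to scale. It then applies three tests, each with twelve comparisons. The first, on a triangle of own actions, makes the nonconstant parts of these functions linearly dependent. The second, on a tetrahedron, makes their scales consistent. The third, on a wheel, controls the constant terms locally, and connectedness of the player's own action set extends this control globally.

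\subsection*{Related Work}

We take the model, the definition of a balanced sequence, and the plan of merging pairwise representations from Root and Sadler (2026). Balanced sequences are cancellation conditions in the tradition of Scott (1964). With two own actions, our problem is to represent a partition of a product set additively, as in Vind (1991) and Bouyssou and Marchant (2009). We derive the version we need from Wakker (1989).

Merging pairwise representations is a familiar problem when the context is a belief or a database, so that it has a linear structure from the outset. Gilboa and Schmeidler (2003) solve it with a diversity axiom. O'Callaghan (2019) and Perea (2025) replace diversity by conditions on three and four alternatives. Our Lemma \ref{lem:draw} is a Desargues-type argument of the kind used in this literature, and the identity in Theorem \ref{th:quad} plays the role of Perea's four-choice condition. We do not claim these ideas. What is new here is that lists of ordinal comparisons of \emph{bounded length} suffice, without a linear structure on profiles or a diversity axiom.

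Finally, \eqref{eq:psi} leads to the functional equation $\varphi(\frac{a+b}{2})(\gamma(a)-\gamma(b))=F(a)-F(b)$, which Kiss and P\'ales (2018) solve for continuous $\varphi$. Corollary \ref{cor:psi} can also be obtained from their classification. We give a short direct proof.

\section{Representations and Balanced Sequences}

A focal player has at least two actions $a,b,\ldots\in S_0$ and faces opponents $1,\dots,n$, with $n\ge3$. For each profile $s\in S_+=S_1\times\dots\times S_n$ she has a weak order $\succeq_s$ on $S_0$. This family of orders is \textbf{strategically separable} if, for some $u$ of the form \eqref{eq:add}, $a\succeq_s b$ holds exactly when $u(a,s)\ge u(b,s)$. A function on $S_+$ is \textbf{additive} if it is a sum $\sum_i f_i(s_i)$. It is \textbf{full} if, in addition, the components $f_i$ are continuous and $f_1,f_2,f_3$ map onto $\R$.

\begin{definition}
A \textbf{design} is a finite list of arrows $a\to b$ between distinct own actions, each labelled with a profile $s$, with the following property. For every opponent $i$, the arrows can be partitioned into directed cycles along each of which $s_i$ is constant. A design is a \textbf{balanced sequence} if $a\succeq_s b$ for every arrow, strictly for at least one. Its \textbf{length} is the number of arrows.
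\end{definition}

This restates the definition of Root and Sadler in terms of graphs. Under \eqref{eq:add}, the differences $u(a,s)-u(b,s)$ sum to zero over any design, so strategically separable preferences admit no balanced sequence. Reversing all arrows of a design gives another design. Thus, if there is no balanced sequence of a given length, a design of that length cannot contain exactly one strict comparison.

\begin{assumption}\label{as}
\leavevmode
\begin{enumerate}
\item[(a)] The sets $S_0,\dots,S_n$ are path-connected topological spaces.
\item[(b)] For each $b$, the sets $\{(a,s):a\succ_s b\}$ and $\{(a,s):b\succ_s a\}$ are open.
\item[(c)] Any two distinct own actions are strictly ranked at some profile. Moreover, for each $i\in\{1,2,3\}$ and each $s_{-i}$, some $s_i$ makes them indifferent.
\end{enumerate}
\end{assumption}

In the terminology of Root and Sadler, (b) is joint continuity and (c) says that three opponents are completely essential.

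\begin{definition}
Preferences form a \textbf{threshold family} if there are a full additive function $X$, a linear order $<$ on $S_0$, and numbers $\tau_{ab}=\tau(a,b)$ for $a<b$, such that
\[
b\succ_s a\iff X(s)>\tau_{ab},\qquad a\succ_s b\iff X(s)<\tau_{ab}.
\]
The family is \textbf{regular} if $S_0$ is a real interval with its usual order and $\tau$ extends to a symmetric $C^3$ function on $S_0^2$ with strictly positive partial derivatives.
\end{definition}

For instance, \eqref{eq:psi} defines a threshold family with $\tau_{ab}=\psi^{-1}(\frac{a+b}2)$. It is regular when $\psi$ is a $C^3$ diffeomorphism.

\begin{theorem}\label{th:main}
Suppose Assumption \ref{as} holds and preferences do not form a threshold family. They are strategically separable if and only if they admit no balanced sequence of length at most $12$. The utility can then be chosen continuous. It is unique up to a positive factor and the addition of a function of opponent actions alone.
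\end{theorem}

\begin{theorem}\label{th:quad}
Suppose Assumption \ref{as} holds for a threshold family whose thresholds are not all equal.\footnote{If they are all equal, strategic separability just asks for a real-valued representation of the order $<$. One exists, for example, when $S_0$ is a separable space.} The family is strategically separable if and only if, whenever $a<b<c<d$,
\begin{equation}\label{eq:Q}
(\tau_{ab}-\tau_{bc})(\tau_{ac}-\tau_{cd})(\tau_{ad}-\tau_{bd})
=(\tau_{ac}-\tau_{bc})(\tau_{ad}-\tau_{cd})(\tau_{ab}-\tau_{bd}).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:ten}
A regular threshold family is strategically separable if and only if it admits no balanced sequence of length at most $10$. The bound is sharp: some regular family of the form \eqref{eq:psi} is not strategically separable and yet admits no balanced sequence of length at most $9$.
\end{theorem}

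Section \ref{sec:main} proves Theorem \ref{th:main}, and Section \ref{sec:agg} proves the other two. Section \ref{sec:disc} examines the hypotheses of Theorem \ref{th:main} and shows that its bound cannot be lowered below eight.

\section{Strategic Separability from Twelve Comparisons}\label{sec:main}

\subsection{Proof Preliminaries}

We use two published results. A weak order on a product is \emph{coordinate independent} if the ranking of two points that share a coordinate does not depend on its value. A coordinate is \emph{essential} if changing it alone can produce a strict preference. With two essential coordinates, the \emph{hexagon condition} says that $(x_1,x_2)\sim(y_1,y_2)$ and $(z_1,y_2)\sim(y_1,x_2)\sim(x_1,z_2)$ imply $(y_1,z_2)\sim(z_1,x_2)$.

\begin{lemma}[Wakker, 1989, Theorem III.4.1]\label{lem:wakker}
Consider a continuous, coordinate independent weak order on a finite product of connected spaces, with at least two essential coordinates. If exactly two are essential, assume the hexagon condition. Then the order is represented by a sum of continuous functions of the coordinates.
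\end{lemma}

A \textbf{chord} of a set in $\R^d$, or of a map into $\R^d$, is a difference of two of its points or values.

\begin{lemma}[Banakh et al., 2018, Theorem 4]\label{lem:bjj}
Suppose compact connected sets $K_1,\dots,K_d\subset\R^d$ have chords, one from each, that form a basis. Then $K_1+\dots+K_d$ has nonempty interior.
\end{lemma}

In the plane we need a version that survives perturbation. We also need to know that the signs of an additive function determine it in a stable way. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:stable}
Suppose paths $\alpha,\beta:[0,1]\to\R^2$ have linearly independent chords, one from each. There is an open disc contained in $\alpha'([0,1])+\beta'([0,1])$ for all paths $\alpha',\beta'$ sufficiently close to $\alpha,\beta$ in the uniform norm.
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $S_1,\dots,S_n$ be connected and let $D$ be full. Let $E^z$ be additive functions indexed by a topological space with a distinguished point $z_0$. Suppose that, whenever $D(s)\ne0$, the number $E^z(s')$ has the sign of $D(s)$ for all $(z,s')$ near $(z_0,s)$. Then there are numbers $\lambda(z)>0$, for $z$ near $z_0$, such that for every $s$,
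\[
\lambda(z)E^z(s')\to D(s)\quad\text{as }(z,s')\to(z_0,s).
\]
In particular, an additive function that has the sign of $D$ everywhere is a positive multiple of $D$.
\end{lemma}

The last preliminary is geometric. Suppose we are given a nonzero vector $v_{ab}=-v_{ba}$ in a real vector space for each pair of distinct actions. Suppose also that, for each triple, some strictly positive combination of $v_{ab},v_{bc},v_{ca}$ vanishes. Call the triple \textbf{flat} if these vectors are parallel and \textbf{proper} otherwise. In a proper triple no two of them are parallel.

A \textbf{drawing} of a set of actions assigns them points $P_a$ so that each $P_a-P_b$ is a positive multiple of $v_{ab}$. A drawing of one pair in a proper triple extends uniquely to the triple. If $xyz$ and $xyw$ are proper, draw both with the same $P_x$ and $P_y$. Say that $(x,y;z,w)$ \textbf{closes} if $P_z-P_w$ is then a multiple of $v_{zw}$.

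\begin{lemma}\label{lem:draw}
\leavevmode
\begin{enumerate}
\item[(a)] If $(x,y;z,w)$ closes, the four points form a drawing. It closes automatically if $xzw$ or $yzw$ is flat, or if the four points are not coplanar.
\item[(b)] Suppose the vectors are not all parallel, and $(x,y;z,w)$ closes whenever $xyz$ and $xyw$ are proper. Then $S_0$ has a drawing, unique up to translation and positive scaling.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $P_z-P_w$ and $v_{zw}$ lie in $\operatorname{span}(v_{zx},v_{xw})\cap\operatorname{span}(v_{zy},v_{yw})$. In each of the automatic cases this intersection is a line. Since $xyz$ is proper, one of $xzw$ and $yzw$ is proper, say $xzw$. Both vectors are strictly positive combinations of $v_{zx}$ and $v_{xw}$, so if they are parallel they point the same way.

(b) Some triple $pqr$ is proper, since otherwise all vectors would be parallel. Draw it. Any other action $a$ forms a flat triple with at most one of its three pairs. Place $P_a$ using a pair with which $a$ forms a proper triple. By (a), this gives a drawing of $\{p,q,r,a\}$. Any two further actions $a,b$ exclude at most two pairs, so some pair from $pqr$ is proper with both. By (a), $P_a-P_b$ is a positive multiple of $v_{ab}$. All points were determined by $P_p$ and $P_q$, which gives uniqueness.
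\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We have already noted necessity. Assume that there is no balanced sequence of length at most $12$.

\paragraph{Step 1: Two actions.} \emph{For distinct $a,b$ there is a full additive $D_{ab}$ that is positive exactly when $a\succ_s b$ and negative exactly when $b\succ_s a$.}

Let $\sigma(s)$ be $1$, $0$, or $-1$ according as $a\succ_s b$, $a\sim_s b$, or $b\succ_s a$. Call two lists of points in a product \emph{rearrangements} if they have the same values, with multiplicities, in each coordinate. For rearrangements $s^1,\dots,s^m$ and $t^1,\dots,t^m$ with $m\le6$, our hypothesis gives
\begin{equation}\label{eq:cancel}
\sigma(s^r)\ge0\ge\sigma(t^r)\ \text{ for all }r\quad\implies\quad\text{all these signs vanish.}
\end{equation}
Write profiles as $(x,y)$, with $x\in S_1$ and $y\in Y=S_2\times\dots\times S_n$. By \eqref{eq:cancel} with $m=2$, if $\sigma(x,y)=\sigma(x',y')=0$, then $\sigma(x,y')=-\sigma(x',y)$. We may therefore rank $y'$ above, with, or below $y$ according to the sign $\sigma(x,y')$, where $x$ is any action with $\sigma(x,y)=0$. This relation $\succeq$ on $Y$ is well defined and complete, and its strict contour sets are open.

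Suppose $y^r\succeq z^r$ for $r=1,\dots,m\le 6$, where the two lists are rearrangements. Choose $x^r$ with $\sigma(x^r,z^r)=0$ and apply \eqref{eq:cancel} to the lists $(x^r,y^r)$ and $(x^r,z^r)$. This shows that $y^r\sim z^r$ for all $r$. The cases $m=2,3,4$ give coordinate independence, transitivity, and the hexagon condition, respectively. Coordinates $2$ and $3$ are essential by Assumption \ref{as}(c). By Lemma \ref{lem:wakker}, some continuous $f(y)=\sum_{i\ge2}f_i(s_i)$ represents $\succeq$.

For $x\in S_1$, choose $y$ with $\sigma(x,y)=0$ and put $f_1(x)=-f(y)$. Then $\sigma$ is the sign of $D_{ab}=f_1+f$. The function $f_1$ is continuous, since its values lie in the interval $-f(Y)$ and the sets $\{f_1>-f(y)\}$ and $\{f_1<-f(y)\}$ are open for every $y$.

Let $I_i$ be the range of $f_i$. The intervals $I_2$ and $I_3$ are nondegenerate, and $-\sum_{j\ne i}I_j\subset I_i$ for $i\le3$. Their lengths therefore satisfy $|I_1|\ge|I_2|+|I_3|$ and $|I_2|\ge|I_1|+|I_3|$, so $I_1$ is unbounded. If one of $I_1,I_2,I_3$ is unbounded in some direction, the other two are unbounded in the opposite direction. It follows that all three equal $\R$.

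Take $D_{ba}=-D_{ab}$, and call $D_{ab}(s)$ the \emph{value} of an arrow $a\to b$ labelled $s$. Fix a base profile $s^\circ$ and let $v_{ab}=D_{ab}-D_{ab}(s^\circ)$.

\paragraph{Step 2: Three actions.} \emph{Some strictly positive combination of $v_{ab},v_{bc},v_{ca}$ vanishes.}

Write $(D_{ab},D_{bc},D_{ca})=\sum_i\phi_i(s_i)$, and let $W\subset\R^3$ be the span of the chords of all the maps $\phi_i$. By Stiemke's theorem of the alternative, it suffices to show that $W$ contains no nonzero vector $\delta\ge0$.

Choose a basis of $W$ consisting of chords. If one opponent supplies three of them, exchange one for a nonzero chord of another opponent. Join the two actions behind each chord by a path, and apply Lemma \ref{lem:bjj} in $W$ to the images of these paths. Taking differences, we see that every small vector in $W$ is a sum of at most three chords, with at most two from any one opponent. Suppose that such a sum $\delta$ is nonnegative and nonzero.

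Take two copies $F_1,F_2$ of the cycle $a\to b\to c\to a$ and two copies $B_1,B_2$ of its reverse. The four pairs $(F_p,B_q)$, which we call links, form a four-cycle on these copies. Each opponent uses one of the two perfect matchings of this four-cycle, and treats each of her two links in one of two ways:
\begin{itemize}
\item On a \emph{loaded} link she plays one action $t$ throughout $F_p$ and another action $t'$ throughout $B_q$.
\item On a \emph{free} link she chooses an action separately for each of the three edges, and plays it on that edge in both $F_p$ and $B_q$.
\end{itemize}
Any such labelling is a design of length $12$. Load one link for each chord $\phi_i(t)-\phi_i(t')$ in $\delta$, and leave the rest free. Whatever the free choices, the four values on each edge add up to the corresponding coordinate of $\delta$.

Opponents $1,2,3$ have at least three free links in total, and we can arrange that three of these are distinct. Indeed, if one opponent has two, give the other matching to another opponent who has at least one. Otherwise each has exactly one, and we can place them at will. Three distinct links form a path through the four copies. On each edge, move along this path and use fullness to set the first three values to zero. The fourth value is then a coordinate of $\delta$. We have built a balanced sequence, a contradiction.

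\medskip
If all $v_{ab}$ were parallel to one of them, say $X$, we could define $a<b$ when $v_{ba}$ is a positive multiple of $X$. This order would be transitive by Step 2, and preferences would form a threshold family. Hence the $v_{ab}$ are not all parallel.

The next two steps share a construction. Let $f,g$ be a basis of a plane spanned by some of the $v_{ab}$. The chords of the component maps $(f_i,g_i):S_i\to\R^2$ together span $\R^2$, and these maps are nonconstant for $i=1,2$. So opponent $1$ and some opponent $j\neq1$ have independent chords. Choose $k\in\{2,3\}\setminus\{j\}$, and let $R$ be the set of profiles that agree with $s^\circ$ outside $\{1,j\}$. By Lemma \ref{lem:stable}, the image of $R$ under $(f,g)$ contains a disc. In the designs below, opponents other than $1,j,k$ always play as in $s^\circ$.

\paragraph{Step 3: Four actions.} \emph{The vectors $v_{ab}$ admit a drawing.}

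By Lemma \ref{lem:draw}, we need only show that $(x,y;z,w)$ closes when its four points are coplanar. Its six vectors then span a plane $V$. Suppose it does not close, so that $P_z-P_w$ and $v_{zw}$ are independent. Consider the oriented faces
\[
x\to y\to z\to x,\quad x\to z\to w\to x,\quad x\to w\to y\to x,\quad y\to w\to z\to y.
\]
They use each of the twelve ordered pairs once. Attach a linear functional $\ell_e$ on $V$ to the face that omits $e$. Call an edge $ab$ \emph{matched} if the functionals of its two faces agree on $v_{ab}$. Matching the five edges other than $zw$ imposes five linear equations on eight unknowns. So there is a solution in which the four functionals are not all equal.

We claim that $zw$ is unmatched. On each face, apply its functional to $P_a-P_b$ for the three arrows $a\to b$, and add. The result is zero. Summing over faces, the matched edges cancel and leave $(\ell_x-\ell_y)(P_z-P_w)=0$. If $zw$ were matched, we would get $\ell_x=\ell_y$. The matched edges $xw$ and $yw$ would then force $\ell_z=\ell_x$, and the edges $xz$ and $yz$ would force $\ell_w=\ell_x$. This contradiction proves the claim.

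Scaling all four functionals by a nonzero number and adding a common functional does not change which edges are matched. We may therefore assume that each $\ell_e$ is evaluation at a profile in $R$. Let opponents $1$ and $j$ play according to that profile on the corresponding face. On each edge, let $k$ play the same action on both arrows, chosen so that one of them has value zero. On a matched edge both values are then zero. This design of length $12$ has exactly one strict comparison, a contradiction.

\medskip
Translate the drawing so that one of its points is zero, and rescale each $D_{ab}$. We obtain continuous additive functions $P_a$ that vanish at $s^\circ$, and constants $\omega(a,b)=-\omega(b,a)$, with
\[
D_{ab}=P_a-P_b+\omega(a,b).
\]
It remains to show that $\omega(a,b)+\omega(b,c)+\omega(c,a)=0$.

\paragraph{Step 4: Continuity.} First, $S_0$ is Hausdorff. If $a\succ_s a'$, the open sets $\{x:x\succ_s a'\}$ and $\{x:a\succ_s x\}$ cover the connected space $S_0$, so they share a point $c$. The strict contour sets of $c$ separate $a$ from $a'$.

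Fix $a\ne b$, and choose $c$ with $P_c$ off the line through $P_a$ and $P_b$. By Lemma \ref{lem:signs}, for $z$ near $a$ we have $D_{zb}=\mu(z)E^z$ and $D_{zc}=\nu(z)H^z$, where $E^z\to D_{ab}$ and $H^z\to D_{ac}$ in the sense of that lemma. Up to constants, $\mu(z)E^z-\nu(z)H^z$ equals $D_{ab}-D_{ac}$. Since $v_{ab}$ and $v_{ac}$ are independent, $\mu(z)$ and $\nu(z)$ tend to $1$. Thus $D_{ab}(s)$ is jointly continuous in $(a,s)$ for $a\ne b$. Consequently $P_a(s)$ is jointly continuous, and $\omega$ is separately continuous off the diagonal.

\paragraph{Step 5: The wheel.} \emph{If $a\ne d$, then for all $a'$ near $a$ and $d'$ near $d$,}
\begin{equation}\label{eq:mixed}
\omega(a,d)-\omega(a',d)-\omega(a,d')+\omega(a',d')=0.
\end{equation}

We may assume $a'\ne a$ and $d'\ne d$. Choose $p$ with $P_p$ off the line through $P_a$ and $P_d$, and translate so that $P_p=0$. Choose $j,k,R$ as above for the pair $(P_a,P_d)$. By Step 4 and Lemma \ref{lem:stable}, a fixed disc, with center $(\xi_a,\eta_d)$, lies in the image of $R$ under $(P_x,P_y)$ for all $x$ near $a$ and $y$ near $d$.

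Given an action $r$ of opponent $k$, let $\rho(x,y)$ be the value of $D_{xy}$ at $(r,s^\circ_{-k})$. If $s\in R$ and $k$ switches to $r$, then $D_{xy}$ takes the value $P_x(s)-P_y(s)+\rho(x,y)$. Choose $r$ so that $\xi_a-\eta_d+\rho(a,d)=0$, and set
\[
\xi_{a'}=\eta_d-\rho(a',d),\qquad \eta_{d'}=\xi_a+\rho(a,d').
\]
For $a'$ and $d'$ close enough to $a$ and $d$, all four points $(\xi_x,\eta_y)$ with $x\in\{a,a'\}$ and $y\in\{d,d'\}$ lie in the disc. Choose $s^{xy}\in R$ at which $(P_x,P_y)=(\xi_x,\eta_y)$.

Take the rim $a\to d\to a'\to d'\to a$, together with arrows in both directions between $p$ and each rim vertex. These twelve arrows split into four directed triangles, each containing one rim arrow and $p$. On the triangle with vertices $x,y,p$, let opponents $1$ and $j$ play according to $s^{xy}$. Let $k$ play $r$ on the rim.

The two triangles containing a rim vertex $e$ give $P_e$ the same value. Hence one action of $k$ makes both arrows between $e$ and $p$ indifferences, and we let her play it on both. By construction, the rim arrows other than $a'\to d'$ also have value zero. The arrow $a'\to d'$ has value
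\[
\xi_{a'}-\eta_{d'}+\rho(a',d')=\rho(a,d)-\rho(a',d)-\rho(a,d')+\rho(a',d').
\]
The terms involving $P$ cancel, so this is the left side of \eqref{eq:mixed}. It must be zero, since otherwise our design would have exactly one strict comparison.

\paragraph{Step 6: From local to global.} Put
\[
\kappa(a,b,c)=\omega(a,b)+\omega(b,c)+\omega(c,a)=D_{ab}+D_{bc}+D_{ca}.
\]
Consider an arc in $S_0$, identified with $[0,1]$. Step 5 says that, near any point off the diagonal, $\omega$ is a sum of functions of its two arguments. Subdividing a compact rectangle then gives \eqref{eq:mixed} whenever $a\le a'<d\le d'$. Therefore, for $a<b<d$, the number $\kappa(a,b,d)$ depends only on $b$. Call it $\kappa(b)$. By Step 4 it is continuous on $(0,1)$.

Suppose it is not identically zero. Then it has a constant strict sign on some $[a,d]\subset(0,1)$. Choose $s$ with $a\sim_s d$. For $b\in(a,d)$ we have
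\[
D_{ab}(s)+D_{bd}(s)=\kappa(b)\ne0.
\]
By transitivity the two terms have opposite signs or both vanish. So neither vanishes, and $D_{ab}(s)$ has constant sign as $b$ varies. As $b\downarrow a$, we have $D_{bd}(s)\to0$, so this sign is that of $\kappa$. As $b\uparrow d$, we have $D_{ab}(s)\to0$, so $D_{bd}(s)$ has the sign of $\kappa$ and $D_{ab}(s)$ has the opposite sign. This is a contradiction. Hence $\kappa$ vanishes on any three points of an arc.

A path-connected Hausdorff space is arcwise connected. Given distinct $a,b,c$ that lie on no common arc, join $a$ to $b$ by an arc. Then follow an arc from $c$ to $a$ until it first meets that arc, at a point $m$. This point differs from $a,b,c$ and lies on an arc between any two of them. Thus
\[
\kappa(a,b,c)=\kappa(a,b,m)+\kappa(b,c,m)+\kappa(c,a,m)=0.
\]

Fix $a_0$, put $\omega(a_0,a_0)=0$, and define $u(a,s)=P_a(s)+\omega(a,a_0)$. This has the form \eqref{eq:add}, and $u(a,\cdot)-u(b,\cdot)=D_{ab}$. It is continuous where $a\neq a_0$. Changing $a_0$ only adds a constant, so it is continuous everywhere.

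If $u'$ is another representation of the form \eqref{eq:add}, Lemma \ref{lem:signs} gives $u'(a,\cdot)-u'(b,\cdot)=\lambda_{ab}D_{ab}$ with $\lambda_{ab}>0$. The functions $u'(a,\cdot)-u'(a,s^\circ)$ form a drawing, so by Lemma \ref{lem:draw} all $\lambda_{ab}$ equal one number $\lambda$. Then $u'-\lambda u$ does not depend on the own action. \qed

\section{Local Aggregates}\label{sec:agg}

\subsection{The Four-Action Identity}

\begin{proof}[Proof of Theorem \ref{th:quad}]
For $a<b$, now let $v_{ba}=X-\tau_{ab}=-v_{ab}$, a vector in the plane spanned by $X$ and the constant function. If $a<b<c$, transitivity implies that $\tau_{ac}$ lies strictly between $\tau_{ab}$ and $\tau_{bc}$, or that all three are equal. So Lemma \ref{lem:draw} applies to these vectors. A drawing gives a representation $u(a,\cdot)=P_a$. Conversely, by Lemma \ref{lem:signs}, every representation of the form \eqref{eq:add} is a drawing.

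Take $a<b<c<d$, and write $P_e-P_a=g_e(X-\tau_{ae})$ with $g_e>0$ for $e=b,c,d$. The differences $P_c-P_b$, $P_d-P_c$, and $P_d-P_b$ are parallel to the required vectors exactly when, respectively,
\begin{align*}
g_b(\tau_{ab}-\tau_{bc})&=g_c(\tau_{ac}-\tau_{bc}),\\
g_c(\tau_{ac}-\tau_{cd})&=g_d(\tau_{ad}-\tau_{cd}),\\
g_d(\tau_{ad}-\tau_{bd})&=g_b(\tau_{ab}-\tau_{bd}).
\end{align*}
Multiplying these equations shows that \eqref{eq:Q} is necessary.

For sufficiency, a quadruple containing a flat triple closes by Lemma \ref{lem:draw}(a). If it contains none, all the factors above are nonzero, and \eqref{eq:Q} makes the second equation a consequence of the other two. The four actions then have a drawing, so they close under every labelling. Lemma \ref{lem:draw}(b) completes the proof.
\end{proof}

\begin{corollary}\label{cor:psi}
If $\psi$ is an increasing bijection of $\R$, the preferences \eqref{eq:psi} are strategically separable if and only if $\psi$ is affine.
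\end{corollary}

\begin{proof}
Affine $\psi$ plainly works. Conversely, let $\varphi=\psi^{-1}$, and apply \eqref{eq:Q} to the actions $t-3h,\,t-h,\,t+h,\,t+3h$ with $h>0$. Writing $e_m=\varphi(t+mh)-\varphi(t)$, we get $e_{-2}e_1(e_{-1}-e_2)=e_{-1}e_2(e_{-2}-e_1)$, or
\[
\frac1{e_1}+\frac1{e_{-1}}=\frac1{e_2}+\frac1{e_{-2}}.
\]
Thus the left side is unchanged when $h$ doubles. It tends to zero as $h\to\infty$ because $\varphi$ is onto, so it is always zero. Hence $\varphi(t+h)+\varphi(t-h)=2\varphi(t)$, and the continuous function $\varphi$ is affine.
\end{proof}

The preferences \eqref{eq:psi} satisfy Assumption \ref{as}. Each pairwise ranking is monotone in each opponent's action, which gives strategic independence and connected intervals. Any change in one opponent's action can be replicated by an equal change in another's, which gives joint solvability. Corollary \ref{cor:psi} therefore contradicts Theorem 4 and Corollary 1 of Root and Sadler (2026). Their argument chooses a relative scale for each pair of actions using a reference action, but does not show that these scales are consistent around a triangle. Identity \eqref{eq:Q} is that consistency condition.

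\subsection{Ten Comparisons Suffice}

Suppose a regular threshold family has no balanced sequence of length at most $10$. We construct a utility $u(a,s)=\gamma(a)X(s)-F(a)$.

We first show that, for $a<b<c<d$,
\begin{equation}\label{eq:C}
2\tau_{ac}=\tau_{ab}+\tau_{ad}\ \text{ and }\ 2\tau_{bd}=\tau_{ad}+\tau_{cd}
\quad\implies\quad 3\tau_{bc}=\tau_{ab}+\tau_{ad}+\tau_{cd}.
\end{equation}
Fix the actions of opponents beyond the third. Shifting $X$ and its components by constants, we may assume that these opponents contribute zero and that $\tau_{ad}=0$. Put $\alpha=\tau_{ab}$, $\beta=\tau_{cd}$, and $\mu=(\alpha+\beta)/3$. Give opponent $i$ three actions that contribute $A_i$, $B_i$, and $0$ to $X$, where
\[
A=\left(\tfrac\alpha2,\ \alpha-\mu,\ \mu-\tfrac\alpha2\right),\qquad
B=\left(\beta-\mu,\ \tfrac\beta2,\ \mu-\tfrac\beta2\right).
\]
Consider ten arrows, one for each profile in the following table.
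\[
\begin{array}{c|l|c}
\text{arrow}&\text{profiles}&X\\ \hline
a\to b&(A_1,A_2,A_3)&\alpha\\
c\to d&(B_1,B_2,B_3)&\beta\\
a\to d&(0,0,0)&0\\
c\to a&(A_1,0,0),\ (0,A_2,A_3)&\alpha/2\\
d\to b&(0,B_2,0),\ (B_1,0,B_3)&\beta/2\\
b\to c&(A_1,0,A_3),\ (0,B_2,B_3),\ (B_1,A_2,0)&\mu
\end{array}
\]
This is a design. Each opponent plays $A_i$ along a cycle $a\to b\to c\to a$, plays $B_i$ along a cycle $b\to c\to d\to b$, and plays $0$ along a cycle $a\to d\to b\to c\to a$. Under the hypotheses of \eqref{eq:C}, the first seven arrows are indifferences. The last three express the same comparison, so it too must be an indifference. This proves \eqref{eq:C}.

Next, every pair $a<d$ has intermediate points $b<c$ satisfying the hypotheses of \eqref{eq:C}. For $b\in[a,d]$, the first equation determines a continuous function $c(b)\in[b,d]$. The expression $2\tau_{bd}-\tau_{ad}-\tau_{c(b)d}$ is negative at $b=a$ and positive at $b=d$, so it has a zero. Since $\tau$ is strictly increasing in each argument, any solution with $a\le b\le c\le d$ and $a<d$ consists of four distinct points.

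Relabel own actions by the $C^3$ diffeomorphism $a\mapsto\tau(a,a)$, so that $\tau(a,a)=a$. By symmetry and Taylor's theorem,
\[
\tau(m-h,m+h)=m+q(m)h^2+O(h^3)
\]
for a $C^1$ function $q$, uniformly on compact intervals. Choose $\gamma$ with $\gamma'>0$ and $\gamma''=3q\gamma'$, and choose $F$ with $F'(t)=t\gamma'(t)$. Define
\[
\Psi(a,b)=\tau_{ab}\bigl(\gamma(b)-\gamma(a)\bigr)-\bigl(F(b)-F(a)\bigr)=\int_a^b(\tau_{ab}-t)\gamma'(t)\,dt.
\]
If $\Psi\equiv0$, then $u(b,s)-u(a,s)=(\gamma(b)-\gamma(a))(X(s)-\tau_{ab})$, and we are done. Expanding the integral gives
\begin{equation}\label{eq:four}
\Psi(m-h,m+h)=2q(m)\gamma'(m)h^3-\tfrac23\gamma''(m)h^3+O(h^4)=O(h^4).
\end{equation}
When the three equations in \eqref{eq:C} hold, comparing the coefficients of $\gamma$ and $F$ at each of the four points gives
\begin{equation}\label{eq:rec}
\Psi(a,d)=2\Psi(a,c)+2\Psi(b,d)-\Psi(a,b)-3\Psi(b,c)-\Psi(c,d).
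\end{equation}

Work in a compact interval of actions. Let $M$ be the supremum of $|\Psi(a,d)|/(d-a)^4$ over $0<d-a\le\delta$, which is finite by \eqref{eq:four}. Because $\tau_{xy}=\frac{x+y}2+O((y-x)^2)$, the points $b$ and $c$ divide $[a,d]$ into thirds up to an error $O((d-a)^2)$. So \eqref{eq:rec} gives
\[
M\le\left(4\cdot\tfrac{16}{81}+5\cdot\tfrac1{81}+O(\delta)\right)M=\left(\tfrac{69}{81}+O(\delta)\right)M,
\]
and $M=0$ for small $\delta$.

If $\Psi$ does not vanish throughout the interval, let $\delta^*>0$ be the infimum of $d-a$ over pairs with $\Psi(a,d)\ne0$. Take such pairs with lengths tending to $\delta^*$, together with their points $b,c$, and pass to a convergent subsequence. The limit solves the first two equations of \eqref{eq:C}, so its four points are distinct. Eventually, all five pairs on the right of \eqref{eq:rec} are therefore shorter than $\delta^*$. This gives $\Psi(a,d)=0$, a contradiction. The first part of Theorem \ref{th:ten} follows.

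\subsection{Nine Comparisons Do Not}\label{sec:nine}

We begin with a reduction. Suppose preferences depend on $s$ only through a vector $x(s)$ of additive functions. In a balanced sequence, the incoming and outgoing arrows at each action agree in number and in total $x$. Take a shortest list of comparisons that has this property and includes a strict comparison.

If an action had just one incoming and one outgoing arrow, the two would carry the same $x$. By transitivity we could merge them, or delete them if they formed a two-cycle. Hence \emph{a shortest such list, of length $L$, involves at most $L/2$ actions}.

Now let $\varphi(t)=t+\frac1{20}\sin t$ and take $\psi=\varphi^{-1}$ in \eqref{eq:psi}. The family is regular, and by Corollary \ref{cor:psi} it is not strategically separable. Suppose it has a balanced sequence of length at most $9$. The reduction gives a list of length at most $9$ on at most four actions. Add unused actions if necessary, and index the four by $0,1,2,3$ in increasing order.

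For $i<j$, let $f_{ij}$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$. Let $m_{ij}$ be the corresponding signed sum of aggregates. Then $m_{ij}\ge f_{ij}\tau_{ij}$, strictly for some pair. Both $f$ and $m$ sum to zero over the pairs that cross any of the three gaps between consecutive actions. So there are integers $p,q,r$ with
\[
f_{01}=p,\quad f_{03}=q,\quad f_{23}=r,\quad f_{02}=-p-q,\quad f_{13}=-q-r,\quad f_{12}=p+q+r.
\]
Put $A=\tau_{12}-\tau_{02}>0$, $B=\tau_{13}-\tau_{12}>0$, and $\Delta=\tau_{03}-\tau_{02}-\tau_{13}+\tau_{12}$. Summing over the three gaps gives
\begin{align*}
q(\tau_{03}-\tau_{02})&\le p(\tau_{02}-\tau_{01}),\\
pA-rB+q\Delta&\le0,\\
r(\tau_{23}-\tau_{13})&\le q(\tau_{13}-\tau_{03}),
\end{align*}
with at least one inequality strict. We have $\Delta=A-(\tau_{13}-\tau_{03})=(\tau_{03}-\tau_{02})-B$. Since $\frac{19}{20}\le\varphi'\le\frac{21}{20}$, it follows that $|\Delta|\le\frac2{19}\min(A,B)$. As $|q|\le9$, we get $|q\Delta|<\min(A,B)$.

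If $q=0$, the outer inequalities give $p\ge0\ge r$, and the middle one forces $p=r=0$. Then none is strict, a contradiction. If $q>0$, the first inequality gives $p\ge1$, and the middle one gives $r\ge1$. If $q<0$, the last gives $r\le-1$, and the middle one gives $p\le-1$. So $p,q,r$ are nonzero and have the same sign. The length of the list is then at least
\[
\sum_{i<j}|f_{ij}|=3|p|+4|q|+3|r|\ge10.
\]
This contradiction completes the proof of Theorem \ref{th:ten}. \qed

\section{Discussion}\label{sec:disc}

Three examples delimit Theorem \ref{th:main}. Each has three opponents, and none is a threshold family. The first shows that the bound cannot be lowered below eight.

\begin{example}
Let $S_0=\R$ and $S_i=\R^2$, and write $(X,Y)=s_1+s_2+s_3$. For $a<b$, rank $b$ against $a$ by the sign of $X-\varphi(\frac{a+b}2)Y$, with $\varphi$ as in Section \ref{sec:nine}. Any three actions are ranked by a utility linear in $(X,Y)$. So these rankings are weak orders, and by the reduction in Section \ref{sec:nine} there is no balanced sequence of length at most $7$. Assumption \ref{as} holds, as do joint solvability and connected intervals. Yet fixing each opponent's second coordinate at $\frac13$ gives a family that is not strategically separable, by Corollary \ref{cor:psi}.
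\end{example}

The second shows that no bound works if the player's own action set need not be connected.

\begin{example}
Let $S_0=\{0,1,2\}$, $S_1=\R\times[0,1]$, and $S_2=S_3=\R$. Write $s_1=(x_1,y)$ and $X=x_1+s_2+s_3$. For $\varepsilon>0$, define preferences by the signs of
\[
D_{10}=X+\varepsilon y,\qquad D_{21}=X-2-\varepsilon y,\qquad D_{20}=X-\tfrac12.
\]
They are transitive. They are not strategically separable, by Lemma \ref{lem:signs}, because $D_{20}$ is not a combination of $D_{10}$ and $D_{21}$.

Consider a balanced sequence of length $L$. Measured along $2\to1\to0\to2$, the three edges have a common net number of arrows $f$, and common signed sums $m$ of $X$ and $g$ of $y$. We have
\[
m+\varepsilon g\ge0,\qquad m-2f-\varepsilon g\ge0,\qquad \tfrac f2-m\ge0,
\]
with one inequality strict. Adding the first two to twice the third gives $f\le-1$. The first and third then give $\varepsilon g\ge\frac12$, so $L\ge1/(2\varepsilon)$.
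\end{example}

The third shows that connectedness of the opponents' action sets is not enough, even if we exclude balanced sequences of every length.

\begin{example}
Jones (1942) constructs a discontinuous function $J:\R\to\R$ with $J(t+t')=J(t)+J(t')$ whose graph is connected. Let each $S_i$ be this graph, write $s_i=(t_i,J(t_i))$, and put $t=t_1+t_2+t_3$. Both $t$ and $J(t)$ are continuous additive functions of $s$. Let $S_0=[0,1]$. Rank the actions $a<1$ by $u(a,s)=t/(1-a)+aJ(t)$. Rank action $1$ uniquely best if $t>0$ and uniquely worst if $t<0$, and let all actions tie if $t=0$. Parts (b) and (c) of Assumption \ref{as} hold.

In a balanced sequence, summing the differences of $\mathbf 1_{\{a=1\}}t$ shows that every arrow involving action $1$ has $t=0$. Summing the differences of $u$, with $u(1,\cdot)=0$, then shows that every arrow is an indifference. So there is no balanced sequence.

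By Lemma \ref{lem:signs}, in a representation \eqref{eq:add} the utility difference between action $1$ and any other action is a multiple of $t$. The difference between actions $\frac12$ and $0$ would then also be a multiple of $t$. But it must have the sign of $t+\frac12J(t)$, which takes both signs on $t>0$ because the graph of $J$ is dense in the plane.
\end{example}

\section{Final Remarks}

Bilateral interaction can be verified with short lists of comparisons, although four are not enough. The additional comparisons check that the effects of opponents on different pairs of own actions fit on a common scale. Dependence on a linear aggregate does not guarantee this. Indeed, among the utilities \eqref{eq:psi}, only the linear-quadratic ones pass.

We leave two questions open. The best bound in Theorem \ref{th:main} lies between $8$ and $12$, and we have not determined it. For threshold families on an interval that are not regular, identity \eqref{eq:Q} gives an exact test, but we do not know whether balanced sequences of some fixed length always detect its failure.

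\appendix
\section{Proofs of Lemmas \ref{lem:stable} and \ref{lem:signs}}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
For a closed time interval $I$ and a linear functional $\ell$, let $\alpha_I(\ell)=\max_I\ell\alpha-\min_I\ell\alpha$, and call this the $\ell$-width. Define $\beta_J$ likewise. Suppose first that
\begin{equation}\label{eq:cross}
\alpha_I(\ell)>\beta_J(\ell)\quad\text{and}\quad\beta_J(m)>\alpha_I(m)
\end{equation}
for some $I,J,\ell,m$. Then $\ell$ and $m$ are independent. Shrink $I$ so that $\ell\alpha$ takes its extremes at the endpoints, and shrink $J$ so that $m\beta$ does. The inequalities persist. Consider the nonempty open parallelogram of points $y$ with
\begin{align*}
\min_I\ell\alpha+\max_J\ell\beta&<\ell y<\max_I\ell\alpha+\min_J\ell\beta,\\
\min_Jm\beta+\max_Im\alpha&<my<\max_Jm\beta+\min_Im\alpha.
\end{align*}
Take a closed disc inside it. For $y$ in this disc and $\alpha',\beta'$ close enough to $\alpha,\beta$, the map $(t,t')\mapsto\alpha'(t)+\beta'(t')-y$ satisfies the sign conditions of the Poincar\'e--Miranda theorem on $I\times J$. It therefore has a zero, as required.

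Suppose now that \eqref{eq:cross} never holds, so that the functions $\alpha_I$ and $\beta_J$ are always pointwise ordered. Define the \emph{size} of a subpath as the integral of its width over unit functionals. Size varies continuously with the interval, increases with the convex hull, and is at least a constant times the diameter. Every sufficiently small subpath of $\alpha$ has the same size as some initial segment of $\beta$, and hence the same widths. So, for small $p$, all subpaths of $\alpha$ of size $p$ have a common width function $N_p$, which is nondecreasing in $p$.

Fix a small $\delta>0$, less than the size of $\alpha$. We claim that $N_{p_1}(m)=N_{p_2}(m)$ for some unit $m$ and some $0<p_1<p_2\le\delta$. This is clear if $N_{\delta/2}$ vanishes in some direction. Otherwise, take a subpath of size $\delta/2$. Its convex hull $H$ has interior. Extend the subpath maximally within $H$. At one end, at a point $q\in H$, the path leaves $H$ at arbitrarily nearby times. Choose $m$ so that $m(q)$ is strictly between the extremes of $m$ on $H$. A slight further extension increases the size without changing the $m$-width, which proves the claim.

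Let $w=N_{p_1}(m)$. A subpath of size $p_1$ spans a strip of $m$-width $w$. Extend this subpath maximally within the strip. If we do not obtain all of $\alpha$, the path leaves the strip at one end. The piece of size $p_1$ inside the strip that ends there also spans the strip. Extending that piece slightly gives a subpath of size at most $p_2$ and $m$-width greater than $w$, which is impossible. So all of $\alpha$ lies in a strip of width $w=O(\delta)$.

Letting $\delta\to0$ shows that $\alpha$ lies in a line. By symmetry so does $\beta$. The two lines are not parallel, so their normals satisfy \eqref{eq:cross} with $I=J=[0,1]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
An \emph{increment} of opponent $i$ is an ordered pair $(t_i,t_i')$ of her actions. Its $D$-size is the change in $D$ when she switches from $t_i'$ to $t_i$, and its $E^z$-size is defined likewise. We say that a statement holds \emph{eventually} if it holds for $z$ near $z_0$ and for all actions near the ones named.

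Suppose an increment $(t_i,t_i')$ has larger $D$-size than an increment $(t_j,t_j')$ of another opponent. One of the remaining opponents is among $1,2,3$. We can therefore choose their actions so that $D(t_i,t_j',\cdot)>0>D(t_i',t_j,\cdot)$. These signs persist, so eventually the $E^z$-sizes are strictly ordered in the same way. The same is true when $i=j$, by inserting an increment of intermediate size from another opponent.

Fix an increment of opponent $1$ with $D$-size $1$. Its $E^z$-size is eventually positive, and we let $\lambda(z)$ be the reciprocal. By connectedness, any increment can be cut into any number of consecutive pieces of equal $D$-size.

Suppose an increment has $D$-size $y>M/N$, for positive integers $M,N$. Cut it into $M$ pieces and cut the unit increment into $N$ pieces. Eventually each of the former exceeds each of the latter in $E^z$-size. So the $\lambda(z)E^z$-size of the whole increment eventually exceeds $M/N$. The same argument applies when $y<M/N$, and reversing the increment handles negative bounds. Thus the $\lambda(z)E^z$-size converges to $y$.

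Summing over opponents, for any fixed profile $t$ we get
\[
\lambda(z)\bigl(E^z(s')-E^z(t)\bigr)\to D(s)-D(t).
\]
Choose $t$ with $D(t)=\varepsilon>0$. Then $E^z(t)>0$ eventually, so $\liminf\lambda(z)E^z(s')\ge D(s)-\varepsilon$. Choosing $D(t)=-\varepsilon$ gives the matching upper bound, and $\varepsilon$ is arbitrary. The final assertion is the case of a one-point index space.
\end{proof}

\begin{thebibliography}{99}
\bibitem{} Ballester, C., A. Calv\'o-Armengol, and Y. Zenou (2006). Who's who in networks. Wanted: the key player. \emph{Econometrica} 74.
\bibitem{} Banakh, T., E. Jab\l o\'nska, and W. Jab\l o\'nski (2018). The continuity of additive and convex functions, which are upper bounded on non-flat continua in $\R^n$. arXiv:1805.01997.
\bibitem{} Bouyssou, D., and T. Marchant (2009). Ordered categories and additive conjoint measurement on connected sets. \emph{Journal of Mathematical Psychology} 53.
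\bibitem{} Gilboa, I., and D. Schmeidler (2003). A derivation of expected utility maximization in the context of a game. \emph{Games and Economic Behavior} 44.
\bibitem{} Jones, F. B. (1942). Connected and disconnected plane sets and the functional equation $f(x)+f(y)=f(x+y)$. \emph{Bulletin of the American Mathematical Society} 48.
\bibitem{} Kiss, T., and Zs. P\'ales (2018). On a functional equation related to two-variable Cauchy means. arXiv:1807.00662.
\bibitem{} O'Callaghan, P. H. (2019). Second-order inductive inference: an axiomatic approach. arXiv:1904.02934.
\bibitem{} Perea, A. (2025). Expected utility as an expression of linear preference intensity. \emph{Theory and Decision}.
\bibitem{} Root, J., and E. Sadler (2026). A theory of network games part I: utility representations. arXiv:2602.16071.
\bibitem{} Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1.
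\bibitem{} Vind, K. (1991). Independent preferences. \emph{Journal of Mathematical Economics} 20.
\bibitem{} Wakker, P. P. (1989). \emph{Additive Representations of Preferences}. Kluwer.
\end{thebibliography}

\end{document}
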